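\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\lb}{\lambda}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ab}{\mathfrak{A}}
\newcommand{\pq}{\left[^{\boldsymbol{\delta}}_{\boldsymbol{\epsilon}}\right]}

\begin{document}

\title[Riemann-Hilbert problem on the $\theta$-divisor]
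{Quasi-permutation Riemann-Hilbert problems on the $\theta$-divisor and singular $Z_N$ curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known $\theta$-function solutions of the Riemann-Hilbert problem with quasi-permutation monodromy, due to Enolski and Grava for singular $Z_N$ curves and to Korotkin for arbitrary coverings, require that a certain $\theta$-constant does not vanish. We remove this condition. For every quasi-permutation representation and every position of the singular points we give a closed formula for a solution which satisfies a Fuchsian system with no additional poles. On the $\theta$-divisor the Szeg\"o kernel is replaced by a quotient of two Taylor coefficients of Fay's multi-point kernel.

For singular $Z_N$ curves with $2m+2$ branch points no derivatives are needed: one of $N^m$ explicit shifts by $1/N$-periods always moves the characteristics off the $\theta$-divisor.

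We then ask for which monodromy the unshifted formula fails at all positions of the singular points. For $N$ prime this happens for only finitely many monodromy data, and each of them generates a finite group. For any $N$ and $m\geq2$ it does not happen if the monodromy group contains a diagonal matrix in which no ratio of two diagonal entries is a root of unity. For four singular points and even $N\geq4$ the last statement is false, and we construct irreducible counterexamples.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $D=\{\lb_1,\dots,\lb_{n-1},\lb_n=\infty\}$ be a set of points of the Riemann sphere and let
\begin{equation}\label{rep}
\Mc:\pi_1(\CP\setminus D,\lb_0)\to GL(N,\C)
\end{equation}
be a representation. The Riemann-Hilbert problem (R-H problem) asks for a Fuchsian system with poles in $D$ and monodromy $\Mc$. Such a system need not exist. It does exist if $\Mc$ is irreducible, or if one local monodromy matrix is diagonalisable \cite{AB,Pl}, but these theorems give no formula for it.

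Formulae are known for quasi-permutation matrices, which have one non-zero entry in each row and each column. The case $N=2$ was solved by Kitaev and Korotkin \cite{KK} and by Deift, Its, Kapaev and Zhou \cite{DIKZ}. Enolski and Grava \cite{EG} treated the representations attached to the curves
\begin{equation}\label{curve}
\Cc_{N,m}:\qquad w^N=\frac{\prod_{k=0}^m(\lb-\lb_{2k+1})}{\prod_{k=1}^m(\lb-\lb_{2k})}.
\end{equation}
Their main theorem expresses the solution through the Szeg\"o kernel of $\Cc_{N,m}$, with characteristics $\boldsymbol\delta,\boldsymbol\epsilon$ read off from the monodromy matrices, provided that
\begin{equation}\label{hyp}
\theta\pq(\boldsymbol 0;\Pi)\neq0 .
\end{equation}
Korotkin \cite{Ko} solved the problem for arbitrary quasi-permutation representations under the analogous condition $\theta\pq(\Omega;\Pi)\ne0$, where $\Omega$ depends on the local exponents. The corresponding $\tau$-function was computed in \cite{KoKo}.

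This leaves two questions. What replaces the formula when the $\theta$-constant vanishes? And for which monodromy does it vanish at \emph{all} positions of the singular points, so that the formula never applies?

The second question is a case of the problem of whether a generic isomonodromic deformation has trivial underlying bundle \cite{BHH}. For irreducible monodromy and $N=2$ it does, by theorems of Bolibruch \cite{Bo} and Heu \cite{Heu}. In higher rank Landesman and Litt \cite{LL} proved that consecutive splitting indices generically differ by at most one; for $N\geq3$ this does not imply triviality. For families of curves which dominate the moduli space, Fassina and Pirola showed that a locally constant section of the $\theta$-divisor is an odd theta characteristic (see \cite{BFP}). That theorem does not apply to (\ref{curve}) for $N\ge3$, since these curves depend on only $2m-1$ moduli while their genus is $(N-1)m$.

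We prove the following.
\begin{enumerate}
\item For \emph{every} quasi-permutation representation and \emph{every} $D$, a solution is
\[
Y_{rs}(\lb)=\frac{\big\langle F_{h+1}(P^{(s)},\boldsymbol x;P_0^{(r)},\boldsymbol x')\big\rangle}{\big\langle F_h(\boldsymbol x;\boldsymbol x')\big\rangle}\,
\frac{\lb-\lb_0}{\sqrt{\dd\lb\,\dd\lb_0}} .
\]
Here $F_k$ is an explicit product of a $\theta$-function and prime forms, $h$ is the order of vanishing of the $\theta$-function at $\Omega$, and the brackets denote a Taylor coefficient in $\boldsymbol x,\boldsymbol x'$ (Theorem \ref{main}). For $h=0$ this is the formula of \cite{EG,Ko}.
\item For the curves (\ref{curve}) one can always achieve $h=0$ by one of $N^m$ shifts of the exponents (Theorem \ref{shift}).
\item If $N$ is prime, then (\ref{hyp}) holds for generic singular points whenever the monodromy group is infinite, and for all but finitely many of the remaining data. For any $N$ and $m\geq2$ it holds generically if the monodromy group contains a diagonal matrix in which no ratio of two diagonal entries is a root of unity (Theorem \ref{generic}).
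\end{enumerate}

Quasi-permutation matrices are diagonalisable, so the \emph{existence} of a Fuchsian system in (1) follows from Plemelj's theorem. The new point there is the formula. The idea of changing exponents by integers goes back to Sauvage, Plemelj and Schlesinger (see \cite{AB,JM}), and the use of Taylor coefficients of $F_k$ is modelled on the Pl\"ucker coordinates of Sato's Grassmannian \cite{SW}. In (3) we use the gluing method of Jimbo \cite{Ji}, a bound of Debarre and Fahlaoui \cite{DF}, and theorems of Deligne \cite{De} and Raynaud \cite{Ra}.

Section 2 states the problem. Section 3 introduces the covering and its kernel forms. Section 4 contains the main theorem and a criterion for generic solvability valid for any covering. Section 5 treats the $Z_N$ curves, and Section 6 the example with four singular points. Section 7 lists what remains open. The gluing lemma is proved in the Appendix.

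\section{The $N\times N$ matrix Riemann-Hilbert problem}
Let $n\geq2$ and $\lb_0\notin D$. We use the local coordinates $\xi_k=\lb-\lb_k$ for $k<n$ and $\xi_n=1/\lb$. The matrices $M_k$ of the standard loops around the points $\lb_k$ satisfy $M_n\cdots M_1=1_N$.

\begin{definition}
A \emph{Fuchsian solution} of the R-H problem is a holomorphic invertible matrix $Y$ on the universal covering of $\CP\setminus D$ such that $Y(\lb_0)=1_N$, $Y(\gamma(\lb))=Y(\lb)\Mc(\gamma)$ for all loops $\gamma$, and near each $\lb_k$
\begin{equation}\label{local}
Y=\hat Y_k(\xi_k)\,\xi_k^{\Lambda_k}\,C_k .
\end{equation}
Here $\hat Y_k$ is holomorphic and invertible at $0$, $C_k$ is constant and invertible, and $\Lambda_k$ is diagonal. The entries of $\Lambda_k$ are the \emph{exponents}.
\end{definition}

By (\ref{local}), a Fuchsian solution satisfies $\dd Y/\dd\lb=\sum_{k<n}A_k(\lb-\lb_k)^{-1}Y$ with constant matrices $A_k$.

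From now on all $M_k$ are quasi-permutation matrices. We assume that the underlying permutations act transitively, since otherwise the problem is a direct sum of problems of this kind.

The data of \cite{EG} are the following special case. Let $\Pc$ have the entries $\Pc_{i+1,i}=1$, $\Pc_{1,N}=(-1)^{N-1}$ and no other non-zero entries. By \emph{$Z_N$ data} we mean, for $n=2m+2$ and $m\geq1$, matrices
\begin{equation}\label{data}
M_k=(\text{diagonal matrix})\cdot\Pc^{(-1)^{k-1}}\in SL(N,\C),\qquad M_{2m+2}=\Pc^{-1},
\end{equation}
with $M_n\cdots M_1=1_N$. They depend on $2(N-1)m$ non-zero constants, denoted $c_j,d_j$ in \cite{EG}. The monodromy group is finite exactly when all these constants are roots of unity. We put
\[
\sigma_N=\mathrm{diag}\Big(\frac{2a+1-N}{2N}\Big)_{a=0,\dots,N-1}.
\]

\section{Riemann surface of the monodromy representation}
\subsection{The covering and its line bundle}
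The permutations define a connected $N$-sheeted covering $\pi:\Cc\to\CP$, unramified outside $D$. Let $g$ be its genus and $\Kc$ its canonical bundle. The points over $\lb$ and $\lb_0$ are denoted by $P^{(s)}$ and $P_0^{(s)}$. At a point $p$ over $\lb_k$ with ramification index $\ell_p$ we use a coordinate $z_p$ with $z_p^{\ell_p}=\xi_k$.

The non-zero entries of the $M_k$ define a flat line bundle on $\Cc^\circ=\Cc\setminus\pi^{-1}(D)$, trivialised at the points $P_0^{(s)}$. Let $\chi$ be its character. Sections of this bundle are multivalued functions $f$ with multipliers $\chi$. The row vectors with monodromy $\Mc$ are exactly the vectors $(f(P^{(1)}),\dots,f(P^{(N)}))$.

For $p\in\pi^{-1}(D)$ choose $\nu_p\in\C$ so that $e^{2\pi i\nu_p}$ is the multiplier of $f\sqrt{\dd\lb/\dd z_p}$ around $p$. The product of these multipliers is $1$, so we can and do require
\[
\sum_p\nu_p=0 .
\]
Let $\Lc$ be the line bundle on $\Cc$ whose local sections are the expressions $f\sqrt{\dd\lb}$ which near each $p$ have the form
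\begin{equation}\label{triv}
z_p^{\nu_p}\,\varphi(z_p)\sqrt{\dd z_p},\qquad\varphi\text{ holomorphic}.
\end{equation}
The orders of a meromorphic $f$ add up to zero, so $\deg\Lc=g-1$. The bundle $\Lc'=\Kc\otimes\Lc^{-1}$ is described in the same way by $\chi^{-1}$ and $-\nu_p$. The Taylor coefficients of a section at $p$ always mean those of $\varphi$. By the Riemann-Roch theorem
\[
h:=\dim H^0(\Lc)=\dim H^0(\Lc').
\]

\subsection{$\theta$-function}
Fix a canonical homology basis. Let $\Pi$ be the period matrix, $\Ab$ the Abel map, and $E(P,Q)$ the prime form \cite{Fa}, with $E(P,Q)\sim(z(P)-z(Q))/\sqrt{\dd z(P)\dd z(Q)}$ on the diagonal. We omit $\Pi$ from the arguments of $\theta$, and put $\theta=1$ if $g=0$. Set
\[
\Omega=\sum_p\nu_p\Ab(p),\qquad W(P)=\prod_pE(P,p)^{\nu_p}.
\]
The expression
\begin{equation}\label{F1}
\frac{\theta\pq(\Omega+\Ab(P)-\Ab(Q))}{E(P,Q)}\,\frac{W(P)}{W(Q)}
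\end{equation}
has, as a function of $P$, the local form (\ref{triv}) at each $p$. Its multipliers along the basic cycles are $e^{2\pi i\delta_j}$ and $e^{-2\pi i\epsilon_j}$, up to fixed signs. Hence $\boldsymbol\delta,\boldsymbol\epsilon\in\C^g$ can be chosen so that (\ref{F1}) is a meromorphic section of $\Lc$ in $P$ and of $\Lc'$ in $Q$. This is Korotkin's parametrisation \cite[Section 4]{Ko}. The characteristics are linear in the logarithms of the entries of the $M_k$, and they do not change when integers are added to the $\nu_p$. Riemann's vanishing theorem reads
\begin{equation}\label{riemann}
\theta\pq\Big(\Omega+\sum_{i=1}^k\big(\Ab(x_i)-\Ab(x_i')\big)\Big)=0
\iff H^0\Big(\Lc\big(\textstyle\sum x_i'-\sum x_i\big)\Big)\neq0 .
\end{equation}
By Riemann's singularity theorem, $h$ is the order of vanishing of $\theta\pq$ at $\Omega$.

\subsection{Kernel-forms}
For $k\geq0$ define
\begin{multline}\label{Fk}
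F_k(\boldsymbol x;\boldsymbol x')=\theta\pq\Big(\Omega+\sum_{i=1}^k\big(\Ab(x_i)-\Ab(x_i')\big)\Big)\\
\times\prod_{i=1}^k\frac{W(x_i)}{W(x_i')}\;
\frac{\prod_{i<j}E(x_i,x_j)E(x_j',x_i')}{\prod_{i,j}E(x_i,x_j')} .
\end{multline}
This is one side of Fay's determinant identity \cite[Cor.~2.19]{Fa}, but we do not divide by the $\theta$-constant. By the periodicity of $\theta$ and $E$, the form $F_k$ is a section of $\Lc$ in each $x_i$ and of $\Lc'$ in each $x_j'$. It is skew-symmetric in $\boldsymbol x$ and in $\boldsymbol x'$. Its only poles are simple poles along $x_i=x_j'$, and as $P\to Q$
\begin{equation}\label{res}
F_{k+1}(P,\boldsymbol x;Q,\boldsymbol x')=
\Big(\frac{F_k(\boldsymbol x;\boldsymbol x')}{z(P)-z(Q)}+O(1)\Big)\sqrt{\dd z(P)\dd z(Q)} .
\end{equation}

The next lemma is essentially classical (compare \cite{Fa2}).

\begin{lemma}\label{factor}
Let $s_1,\dots,s_h$ and $t_1,\dots,t_h$ be bases of $H^0(\Lc)$ and $H^0(\Lc')$. Then $F_h=c\det(s_i(x_j))\det(t_i(x_j'))$ with a constant $c\neq0$.
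\end{lemma}
\begin{proof}
For $h=0$ this is (\ref{riemann}). Let $h\geq1$. Vanishing at $h-1$ points imposes at most $h-1$ conditions on $H^0(\Lc)$, so $F_{h-1}\equiv0$ by (\ref{riemann}). By (\ref{res}), $F_h$ has no poles. It therefore belongs to the one-dimensional space $\bigwedge^hH^0(\Lc)\otimes\bigwedge^hH^0(\Lc')$.

For general $x_1',\dots,x_h'$ we have $H^0(\Lc'(-\sum x_j'))=0$, hence $\dim H^0(\Lc(\sum x_j'))=h$. For general $x_1,\dots,x_h$ no non-zero element of this space vanishes at all the $x_i$. So $F_h\not\equiv0$ by (\ref{riemann}).
\end{proof}

\begin{definition}
A finite set of pairs $(p,a)$, with $\pi(p)=\lb_k$ and $a\in\Z_{\geq0}$, is \emph{admissible over $\lb_k$} if it contains $(p,a-\ell_p)$ whenever it contains $(p,a)$ and $a\geq\ell_p$.
\end{definition}

Let $\Ac=\{(p_i,a_i)\}$ be admissible over $\lb_1$ and $\Bc=\{(q_j,b_j)\}$ admissible over $\infty$, with the same number of elements. For a form $F$ in the variables $\boldsymbol x,\boldsymbol x'$, let $\langle F\rangle_{\Ac,\Bc}$ be the coefficient of
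\[
\prod_iz_{p_i}(x_i)^{a_i}\prod_jz_{q_j}(x_j')^{b_j}
\]
in its Taylor expansion at $x_i=p_i$, $x_j'=q_j$. The two fibres are disjoint, so the poles $x_i=x_j'$ do not interfere. For empty sets $\langle F\rangle=F$.

\begin{lemma}\label{exist}
There are admissible sets $\Ac$ over $\lb_1$ and $\Bc$ over $\infty$, with $h$ elements each, such that $\langle F_h\rangle_{\Ac,\Bc}\neq0$.
\end{lemma}
\begin{proof}
Order the pairs $(p,a)$ over $\lb_1$ first by $\lfloor a/\ell_p\rfloor$, and then by a fixed order of the $N$ pairs $(p,a\bmod\ell_p)$. The \emph{leading pair} of a non-zero section of $\Lc$ is the first pair whose Taylor coefficient is not zero. The set $\Ac$ of all leading pairs has $h$ elements. In a suitable basis $s_i$, the $h\times h$ matrix of the corresponding coefficients is triangular and invertible.

Suppose that $s$ has leading pair $(p,a)$ with $a\geq\ell_p$. Then $s$ vanishes to order at least $\ell_{p'}$ at every $p'$ over $\lb_1$. So $s/\xi_1$ is a holomorphic section, and its leading pair is $(p,a-\ell_p)$. Thus $\Ac$ is admissible.

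The same construction for $\Lc'$ over $\infty$, with $\xi_n$ in place of $\xi_1$, gives $\Bc$. By Lemma \ref{factor}, $\langle F_h\rangle_{\Ac,\Bc}$ is $c$ times a product of two non-zero determinants.
\end{proof}

There are finitely many admissible sets of a given size. So $\Ac$ and $\Bc$ are found by testing finitely many explicit combinations of $\theta$-derivatives.

\section{Solution of the Riemann-Hilbert problem}
\subsection{The solution at arbitrary singular points}
For $p\in\pi^{-1}(D)$ and $0\leq a<\ell_p$ put
\[
n_{p,a}=\begin{cases}
\#\{(p,a')\in\Ac:\ a'\equiv a \bmod \ell_p\},&\pi(p)=\lb_1,\\
-\#\{(p,b)\in\Bc:\ -b-1\equiv a \bmod \ell_p\},&\pi(p)=\infty,\\
0,&\text{otherwise}.
\end{cases}
\]

\begin{theorem}[Main Theorem]\label{main}
Let $\Mc$ be any transitive quasi-permutation representation and $D$ any set of singular points. Let $\Ac,\Bc$ be admissible sets over $\lb_1$ and $\infty$, with $h$ elements each, such that $\langle F_h\rangle_{\Ac,\Bc}\neq0$. Such sets always exist. Then
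\begin{equation}\label{sol}
Y_{rs}(\lb)=\frac{\big\langle F_{h+1}(P^{(s)},\boldsymbol x;P_0^{(r)},\boldsymbol x')\big\rangle_{\Ac,\Bc}}{\big\langle F_h(\boldsymbol x;\boldsymbol x')\big\rangle_{\Ac,\Bc}}\,
\frac{\lb-\lb_0}{\sqrt{\dd\lb\,\dd\lb_0}},\qquad r,s=1,\dots,N,
\end{equation}
is a Fuchsian solution of the R-H problem. Its exponents at $\lb_k$ are
\begin{equation}\label{expo}
\frac{\nu_p+a+\frac12}{\ell_p}-\frac12+n_{p,a},\qquad\pi(p)=\lb_k,\quad0\leq a<\ell_p .
\end{equation}
\end{theorem}

\begin{proof}
The sets exist by Lemma \ref{exist}. Fix $Q\in\Cc^\circ$ and put
\[
S(P)=\langle F_{h+1}(P,\boldsymbol x;Q,\boldsymbol x')\rangle_{\Ac,\Bc}\big/\langle F_h\rangle_{\Ac,\Bc}.
\]
This is a meromorphic section of $\Lc$, holomorphic outside $Q$ and $\pi^{-1}(\infty)$. By (\ref{res}) it has a simple pole at $Q$ with residue $1$. Taking $Q=P_0^{(r)}$, we see that $Y$ is holomorphic outside $D$, has monodromy $\Mc$, and satisfies $Y(\lb_0)=1_N$.

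We now find which powers of $z_p$ occur in $S$. Let $(p_i,a_i)\in\Ac$. To compute the coefficient of $z_{p_i}^{a_i}$ in $S$, we apply the same functional to $F_{h+1}$ in the variables $P$ and $x_i$. By skew-symmetry the result is zero.

Next let $P$ be near a point $q$ over $\infty$. By (\ref{res}) and skew-symmetry, in the trivialisation (\ref{triv}),
\[
F_{h+1}(P,\boldsymbol x;Q,\boldsymbol x')=-\sum_{j:\,q_j=q}
\frac{F_h(\boldsymbol x;x_1',\dots,x_{j-1}',Q,x_{j+1}',\dots,x_h')}{z_q(P)-z_q(x_j')}+\text{holomorphic}.
\]
The $j$-th numerator does not depend on $P$ or $x_j'$. The coefficient of $z_q(x_j')^{b_j}$ in the $j$-th term is therefore a multiple of $z_q(P)^{-b_j-1}$. So the only negative powers in $S$ at $q$ are $z_q^{-b-1}$ with $(q,b)\in\Bc$.

Since $\Ac$ and $\Bc$ are admissible, it follows that at every $p\in\pi^{-1}(D)$ the powers of $z_p$ in $S$ which are congruent to $a$ modulo $\ell_p$ are at least $a+\ell_pn_{p,a}$. For $\pi(p)=\lb_k$ this means
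\[
S=\sum_{a=0}^{\ell_p-1}\varphi_{p,a}(\xi_k)\,z_p^{\nu_p+a+\ell_pn_{p,a}}\sqrt{\dd z_p},\qquad\varphi_{p,a}\text{ holomorphic}.
\]
The factor $(\lb-\lb_0)/\sqrt{\dd\lb}$ is a holomorphic multiple of $1/\sqrt{\dd\xi_k}$, also for $k=n$. Moreover $\sqrt{\dd z_p/\dd\xi_k}=\ell_p^{-1/2}z_p^{(1-\ell_p)/2}$.

Evaluating on the $\ell_p$ sheets which meet at $p$, we obtain (\ref{local}) with the exponents (\ref{expo}) and with $\hat Y_k$ holomorphic. The matrix $C_k$ has one block for each $p$. This block is the Vandermonde matrix of the $\ell_p$-th roots of unity, with rows and columns multiplied by non-zero constants. So $C_k$ is invertible.

It remains to prove that $Y$ and the $\hat Y_k$ are invertible. The sum of (\ref{expo}) over $a$ is $\nu_p+\sum_an_{p,a}$. Hence
\[
\sum_k\mathrm{Tr}\,\Lambda_k=\sum_p\nu_p+h-h=0 .
\]
The function $\det Y\prod_{k<n}(\lb-\lb_k)^{-\mathrm{Tr}\,\Lambda_k}$ is therefore entire and bounded. It is a constant, and it is not zero at $\lb_0$. Thus $\det Y\neq0$ outside $D$, and $\det\hat Y_k(0)\neq0$ for all $k$.
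\end{proof}

\begin{remark}
In general the case $h>0$ cannot be avoided by another choice of the $\nu_p$. There are fully ramified cyclic coverings with no non-special positive divisor of degree $g$ supported on the branch points \cite{Ze}. Take such a covering, with $D$ its branch set and $\chi$ trivial. Suppose $h=0$ for some $\nu_p$, and let $p$ be a branch point. Then $\Lc(p)$ has a unique section up to scale. Its divisor is invariant under the deck group and contains no whole fibre, so it is a divisor of the excluded kind.
\end{remark}

\subsection{Isomonodromic deformations}
Let $\Uc$ be the universal covering of the space of distinct points $(\lb_1,\dots,\lb_{n-1})$. We transport $\Cc$, $\chi$, the $\nu_p$ and the homology basis over $\Uc$. Then $\theta\pq(\Omega)$ is a holomorphic function on $\Uc$.

\begin{definition}
The data $(\Mc,\nu_p)$ are \emph{exceptional} if this function vanishes identically.
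\end{definition}

For non-exceptional data the formula of \cite{EG,Ko} holds outside a hypersurface in $\Uc$, and it gives a solution of the Schlesinger system with the prescribed exponents. Pure braids act on $\Uc$ by deck transformations, so they take exceptional data to exceptional data.

A \emph{very general} point of $\Uc$ is a point outside a countable union of proper analytic subsets. We write $\Theta\subset\mathrm{Pic}^{g-1}(\Cc)$ for the set of line bundles with a non-zero section, and $L_\psi$ for the flat line bundle with character $\psi$. The following bound is from \cite{DF}; we recall the proof.

\begin{lemma}\label{df}
If $\Theta$ contains a translate of an abelian subvariety $B\ne0$ of the Jacobian, then $2\dim B\leq g-1$.
\end{lemma}
\begin{proof}
On a dense open part of the translate, $\dim H^0(L)$ is constant. There every section $s$ of $L$ extends to first order in every direction $v\in T_0B\subset H^1(\mathcal O)$, that is, $v\cup s=0$. Take $s\neq0$ and $0\neq t\in H^0(\Kc\otimes L^{-1})$. By Serre duality the differential $st$ annihilates $T_0B$.

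The divisors of such differentials form a projective space of dimension $g-\dim B-1$. Each has finitely many positive subdivisors, and $L$ is determined by one of them. Hence $\dim B\leq g-\dim B-1$.
\end{proof}

\begin{proposition}\label{twist}
Let $c$ be a simple loop in $\CP\setminus D$ with diagonal monodromy matrix, and let $c_1,\dots,c_N$ be its lifts. Suppose that the character
\[
\psi(x)=\prod_{s=1}^N\chi(c_s)^{x\cdot c_s},\qquad x\in H_1(\Cc,\Z),
\]
has infinite order. If the data are exceptional, then at a very general point of $\Uc$ the divisor $\Theta$ contains a translate of a non-zero abelian subvariety. In particular, the data are not exceptional if the very general Jacobian is simple.
\end{proposition}
\begin{proof}
The Dehn twist $T$ along $c$ is a pure braid. It lifts to the product of the twists along the disjoint curves $c_s$. By the Picard-Lefschetz formula, $T^j$ replaces $\chi$ by $\chi\psi^{\pm j}$, and it keeps the $\nu_p$. So $\Lc\otimes L_\psi^j\in\Theta$ for all $j\in\Z$, at every point of $\Uc$. If $L_\psi$ has infinite order, the closure of its powers in the Zariski topology contains a non-zero abelian subvariety, and the claim follows.

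We show that $L_\psi$ has infinite order at a very general point. Let $c_s^\vee\in H^1(\Cc,\Z)$ be the class $x\mapsto x\cdot c_s$. Then $\psi=e^{2\pi iu}$, where $u$ is a complex combination of the $c_s^\vee$. The bundle $L_\psi$ has finite order exactly when $u-\rho$ is of type $(1,0)$ for some $\rho\in H^1(\Cc,\Q)$. For fixed $\rho$ this is an analytic condition on $\Uc$, so it suffices to show that it cannot hold everywhere.

Suppose that $\phi=u-\rho$ is of type $(1,0)$ everywhere. Then so is $T\phi$. Since $Tu=u$, the class
\[
\phi-T\phi=T\rho-\rho=\pm\sum_s\rho(c_s)\,c_s^\vee
\]
is rational and of type $(1,0)$, hence zero. Its cup product with $\rho$ gives $\sum_s\rho(c_s)^2=0$, so all $\rho(c_s)$ vanish. As the $c_s$ are disjoint, we get $\phi\cup\bar\phi=0$, and therefore $\phi=0$. Then $u$ is rational and $\psi$ has finite order, a contradiction.
\end{proof}

\section{$Z_N$ curves}
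For the data (\ref{data}) the covering is (\ref{curve}), of genus $g=(N-1)m$. There is one point $P_k$ over each $\lb_k$. Since $\det M_k=1$, we may take all $\nu_p=0$, and we do so unless stated otherwise. Then $\Omega=0$, and for $h=0$ formula (\ref{sol}) is the solution of \cite{EG}, with exponents $\sigma_N$ at all points.

Let $\chi_0$ and $\Lc_0$ correspond to the data $M_k=\Pc^{\pm1}$. The map $\chi\mapsto\chi/\chi_0$ identifies the set of $Z_N$ data with $H^1(\Cc,\C^*)$, and $\Lc=\Lc_0\otimes L_{\chi/\chi_0}$. Since $\chi_0^2=1$, we have $\Lc_0^2=\Kc$.

\subsection{Shifts by $\frac1N$-periods}
We first note that the exponents must change when (\ref{hyp}) fails.

\begin{lemma}\label{necessary}
If there is a Fuchsian solution with exponents $\sigma_N$ at all points, then \eqref{hyp} holds.
\end{lemma}
\begin{proof}
Put $\kappa=(N-1)/2N<1/2$. A section of $\Lc$ gives a row vector $\boldsymbol f$ with monodromy $\Mc$. It is $O(|\xi_k|^{-\kappa})$ at the finite singular points and $O(|\xi_n|^{1-\kappa})$ at infinity. Also $Y^{-1}=O(|\xi_k|^{-\kappa})$ for all $k$. So $\boldsymbol fY^{-1}$ is single-valued, has removable singularities and vanishes at infinity. Hence $\boldsymbol f=0$ and $h=0$.
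\end{proof}

\begin{theorem}\label{shift}
For all $Z_N$ data and all positions of the singular points there are $j_1,\dots,j_m\in\{0,\dots,N-1\}$ such that
\[
\theta\pq\Big(\sum_{k=1}^mj_k\big(\Ab(P_{2k})-\Ab(P_{2m+2})\big)\Big)\neq0 .
\]
With $\nu_{P_{2k}}=j_k$, $\nu_{P_{2m+2}}=-\sum j_k$ and the other $\nu_p$ equal to zero, formula \eqref{sol} applies with $h=0$. The exponents are $\sigma_N$ at $\lb_{2k-1}$, $\sigma_N+j_k/N$ at $\lb_{2k}$, and $\sigma_N-\sum j_k/N$ at infinity.
\end{theorem}
\begin{proof}
The poles of the function $w$ in (\ref{curve}) are simple and form the set $\Sigma=\{P_2,P_4,\dots,P_{2m+2}\}$. Start from a twist $L$ of $\Lc$ by a divisor supported on $\Sigma$, with $\deg L<0$. Then $H^0(L)=0$.

As long as $\deg L<g-1$, the space $H^0(\Kc\otimes L^{-1})$ is not zero. If all its elements vanished on $\Sigma$, multiplication by $w$ would be an endomorphism of this space, and an eigenvector would force $w$ to be constant. So some $p\in\Sigma$ is not a base point, and Riemann-Roch gives $H^0(L(p))=0$. Replace $L$ by $L(p)$ and repeat.

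We end with a bundle $\Lc\big(-\sum j_k(P_{2k}-P_{2m+2})\big)$ without sections. Since $N(P_{2k}-P_{2m+2})$ is the divisor of $\lb-\lb_{2k}$, the $j_k$ may be reduced modulo $N$. Now apply (\ref{riemann}) and Theorem \ref{main}.
\end{proof}

\subsection{Action of braids}
We compute the action of some twists modulo roots of unity; it is a form of the Gassner representation. Let $V$ be the group of invertible diagonal matrices modulo scalars and elements of finite order, written additively. It is the $\Q$-vector space of vectors in $(\C^*\otimes\Q)^N$ with sum zero. Two entries of a diagonal matrix have a root of unity as their ratio exactly when the corresponding coordinates of its class are equal.

Conjugation by $\Pc$ is a cyclic shift $J$ of the coordinates. It makes $V$ a module over
\[
K=\Q[J]/(1+J+\dots+J^{N-1}).
\]
The elements $1-J^{\pm1}$ are units of $K$. The elements $1-J^s$, $0\leq s<N$, span $K$ over $\Q$, because their sum is $N$.

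A matrix $(\text{diagonal})\cdot\Pc^a$ acts on $V$ by the affine map $v\mapsto J^av+(\text{class of the diagonal factor})$. Each $M_k$ has a unique fixed point $v_k$. Put
\[
y_k=v_{k+1}-v_k,\qquad u_k=1-J^{(-1)^k},\qquad k=1,\dots,2m .
\]
Composing the affine maps, we find that the diagonal matrix $M_{k+1}M_k$ has class $u_ky_k$. Taking $v_1$ as the origin, we also see that
\begin{equation}\label{span}
\text{every diagonal matrix of the monodromy group has its class in }\textstyle\sum_kKy_k .
\end{equation}
The diagonal matrices form a finitely generated abelian subgroup of finite index in the monodromy group, which lies in $SL(N,\C)$. Hence $y=(y_1,\dots,y_{2m})$ vanishes exactly when the monodromy group is finite.

The twist along a loop around consecutive singular points conjugates their matrices by the product of these matrices. The twist $T_k$ around $\lb_k,\lb_{k+1}$ thus adds $u_ky_k$ to $v_k$ and $v_{k+1}$, so that
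\begin{equation}\label{Tk}
T_k:\qquad y_{k-1}\mapsto y_{k-1}+u_ky_k,\qquad y_{k+1}\mapsto y_{k+1}-u_ky_k,\qquad k=1,\dots,2m .
\end{equation}
The other coordinates are fixed, and $y_0$, $y_{2m+1}$ are omitted. In particular $(T_k-1)^2=0$.

For $m\geq2$ let $R$ be the twist around $\lb_3,\lb_4,\lb_5$. The matrix $M_5M_4M_3$ acts by $v\mapsto v_*+J(v-v_*)$ with $v_*=v_3+y_4$. The twist $R$ applies this map to $v_3,v_4,v_5$. So $R^s$ is $K$-linear in $y$, fixes $y_1$, and sends $y_2$ to $y_2+(1-J^s)y_4$. Therefore
\begin{equation}\label{Ts}
R^{-s}T_2R^s:\qquad y_1\mapsto y_1+u_2y_2+u_2(1-J^s)y_4 .
\end{equation}

Finally, $u_ky_k$ lists the values of $\chi/\chi_0$, modulo torsion, on the lifts of the loop around $\lb_k,\lb_{k+1}$. So $\chi/\chi_0\mapsto y$ comes from a linear map $H^1(\Cc,\Q)\to K^{2m}$ by tensoring with $\C^*\otimes\Q$. This map is injective, because $y=0$ only for finite monodromy. Both spaces have dimension $2g$, so it is an isomorphism. Hence (\ref{Tk}) also describes the action of $T_k$ on $H^1(\Cc,\Q)\cong K^{2m}$.

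\subsection{Solvability for generic singular points}
\begin{lemma}\label{glue}
If each of the matrices $M_{2k}M_{2k-1}$, $k=1,\dots,m$, has $N$ distinct diagonal entries, then the data are not exceptional.
\end{lemma}
The proof is in the Appendix.

\begin{theorem}\label{generic}
\textup{(a)} Let $N$ be prime and $m\geq1$. There are only finitely many exceptional $Z_N$ data, and each of them has a finite monodromy group.

\textup{(b)} Let $N\geq2$ and $m\geq2$. Suppose that the monodromy group contains a diagonal matrix in which no ratio of two diagonal entries is a root of unity. Then the data are not exceptional.
\end{theorem}

\begin{proof}[Proof of \textup{(a)}]
We first show that at a very general point of $\Uc$ the divisor $\Theta$ contains no translate of an abelian subvariety $B\neq0$.

Such a $B$ defines a rational Hodge substructure $U\subset H^1(\Cc,\Q)=K^{2m}$ of dimension $2\dim B$. By Deligne's theorem \cite[Prop.~7.5]{De}, at a very general point a subgroup of finite index in the monodromy group of the family lies in the Mumford-Tate group. That subgroup preserves every rational Hodge substructure. So $U$ is stable under a power of each $T_k$, and hence under $T_k-1$.

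Let $U_k\subset K$ be the projection of $U$ to the $k$-th coordinate. By (\ref{Tk}),
\[
u_kU_k\subset U_{k+1},\qquad u_{k+1}U_{k+1}\subset U_k\qquad(1\le k<2m).
\]
So every $U_k$ is non-zero and stable under $u_1u_2=2-J-J^{-1}$. Since $N$ is prime, $K$ is the $N$-th cyclotomic field, and this element generates its maximal real subfield. Hence $\dim_\Q U_k\geq(N-1)/2$.

Let $e_1,\dots,e_{2m}$ be the standard basis of $K^{2m}$, and put $e_0=e_{2m+1}=0$. The space $U$ contains $(T_k-1)U=u_kU_k\,(e_{k-1}-e_{k+1})$ for all $k$. The $2m$ vectors $e_{k-1}-e_{k+1}$ are linearly independent over $K$. Therefore $2\dim B=\dim U\geq m(N-1)=g$, which contradicts Lemma \ref{df}.

Now suppose that the monodromy group is infinite. Then some $y_k\neq0$, and $T_ky\neq y$ by (\ref{Tk}). This means that the character $\psi$ of the loop around $\lb_k,\lb_{k+1}$ has infinite order. By Proposition \ref{twist} and the first step, the data are not exceptional.

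So for exceptional data $\chi/\chi_0$ has finite order. Fix a very general point of $\Uc$. The bundles $L_{\chi/\chi_0}$ of the exceptional data are distinct torsion points of the Jacobian, and they lie on $\Theta\otimes\Lc_0^{-1}$. By Raynaud's theorem \cite{Ra}, a subvariety of a complex abelian variety which contains no translate of a non-zero abelian subvariety has only finitely many torsion points. This proves (a).
\end{proof}

\begin{proof}[Proof of \textup{(b)}]
Let $\Gamma$ be the group of linear maps of $V^{2m}$ generated by (\ref{Tk}) and (\ref{Ts}). Let $e:V\to\C^*\otimes\Q$ be the first coordinate, so that the maps $e\circ J^a$ are all the coordinates. Define the $\Q$-subspaces
\[
\Phi_k=\{\zeta\in K:\ e(\zeta y_k')=0\text{ for all }y'\in\Gamma y\},\qquad k=1,\dots,2m .
\]
By (\ref{Tk}), $u_{k\pm1}\Phi_k\subset\Phi_{k\pm1}$ whenever the indices are in range. Comparing (\ref{Ts}) with $T_2$ gives $u_2(1-J^s)\Phi_1\subset\Phi_4$ for all $s$, and hence $K\Phi_1\subset\Phi_4$.

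Let $\zeta\in\Phi_k$. A unit multiple of $\zeta$ lies in $\Phi_1$. So the ideal $K\zeta$ lies in $\Phi_4$, and then in every $\Phi_j$. This gives $\zeta y_j=0$ for all $j$. By (\ref{span}), $\zeta$ annihilates the class of every diagonal matrix in the monodromy group. By hypothesis, one of these classes has distinct coordinates. Consequently
\[
(J^a-J^b)u_k\notin\Phi_k\qquad\text{for all $k$ and all $0\leq a<b<N$}.
\]

Thus for each triple $(k,a,b)$ there is a word in the generators of $\Gamma$ which takes $y$ to a point $y'$ with
\begin{equation}\label{ineq}
e\big((J^a-J^b)u_ky_k'\big)\neq0 .
\end{equation}
Concatenate these words, and let the exponents of all the letters vary over $\Z$. Every generator $\gamma$ satisfies $\gamma^j=1+j(\gamma-1)$. So the left side of (\ref{ineq}) is a polynomial in the exponents, with values in a $\Q$-vector space. For no triple is this polynomial identically zero. Hence all the inequalities (\ref{ineq}) hold together for some integer exponents.

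After the corresponding pure braid, each matrix $M_{k+1}M_k$, $1\le k\le 2m$, has distinct diagonal entries. By Lemma \ref{glue} the new data are not exceptional, and so neither are the original ones.
\end{proof}

\begin{remark}
Exceptions with finite monodromy occur for all $N$ and $m$. As $\chi/\chi_0$ runs through the characters of order at most two, $\Lc$ runs through all theta characteristics, and the odd ones always have a section.
\end{remark}

\section{Example: R-H problem with four singular points}
For $m=1$ and $N=3$, the case studied in detail in \cite{EG}, Theorem \ref{generic}(a) shows that (\ref{hyp}) holds generically as soon as one of $c_1,c_2,d_1,d_2$ is not a root of unity. For even $N\ge4$ the situation is different.

\begin{proposition}
Let $m=1$ and let $N\geq4$ be even. The exceptional data contain a translate of a subtorus of $H^1(\Cc,\C^*)$ of dimension $N-2$. A very general point of this translate is an irreducible representation which satisfies the condition on the monodromy group in Theorem \textup{\ref{generic}(b)}.
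\end{proposition}
\begin{proof}
The curve $\Cc_{N,1}$ has a hyperelliptic model $\eta^2=w^{2N}+\alpha w^N+\beta^2$, on which the deck transformation $J$ multiplies $w$ by $e^{2\pi i/N}$ \cite[Section 6]{EG}. The involution
\[
\iota(w,\eta)=(\beta^{2/N}/w,\ \beta\eta/w^N)
\]
has four fixed points and satisfies $\iota J\iota=J^{-1}$. It can be chosen holomorphically over $\Uc$. The quotient $\phi:\Cc\to\Cc_+$ has genus $g_+=N/2-1$.

The canonical bundle of a double covering is a pull-back, here of a bundle of degree $g-1=2g_+$. Let $L_+$ be a square root of this bundle, continued over $\Uc$. Then $\phi^*L_+$ is a theta characteristic. So it is the bundle $\Lc$ of fixed data $\chi_1$ with $\chi_1^2=1$.

For any character $\mu$ of $H_1(\Cc_+,\Z)$, the data $\chi=\chi_1\,\phi^*\mu$ have $\Lc=\phi^*(L_+\otimes L_\mu)$. The bundle $L_+\otimes L_\mu$ has degree $g_+$, so it has a section. Hence all these data are exceptional. They form a translate of a torus of dimension $2g_+=N-2$.

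Let $v\in H^1(\Cc,\C)$ be an eigenvector of $J$ with eigenvalue $e^{2\pi i/N}$. Then $\iota^*v$ has eigenvalue $e^{-2\pi i/N}$. So $v+\iota^*v$ comes from $\Cc_+$ and is not fixed by any $J^l\neq1$. For very general $\mu$ we therefore have $(1-J^l)y\neq0$ for all $0<l<N$.

The diagonal subgroup of the monodromy group is stable under cyclic shifts of the entries. So for any two positions it contains a matrix whose entries in these positions have a ratio of infinite order. A suitable product of powers of these matrices has this property for all pairs of positions. This product has distinct eigenvalues and the permutations are transitive, so the representation is irreducible.
\end{proof}

Thus the assumption $m\geq2$ in Theorem \ref{generic}(b) cannot be dropped. The example also shows that the rank two theorem of \cite{Bo,Heu} fails in every even rank $N\geq4$, even for irreducible monodromy with infinite image.

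\section{Conclusion}
Formula (\ref{sol}) solves the quasi-permutation R-H problem with no restriction on the monodromy or on the singular points. For singular $Z_N$ curves the ordinary Szeg\"o kernel is always enough after a shift by a $1/N$-period. Under the hypotheses of Theorem \ref{generic}, no shift is needed outside a hypersurface in the space of singular points.

We have not classified the exceptional data completely. For prime $N$ the finite set in Theorem \ref{generic}(a) is not listed. For composite $N$ the question remains open when $m=1$, and when the condition of Theorem \ref{generic}(b) fails.

\section{Appendix}
\subsection{Proof of Lemma \ref{glue}}
Put $\Delta_k=M_{2k}M_{2k-1}$ and $x_k=10k$. We consider the configurations
\[
\lb_{2k-1}=x_k,\quad\lb_{2k}=x_k+t\quad(k=1,\dots,m),\qquad\lb_{2m+1}=x_{m+1},
\]
starting from the standard one at $t=1$, and let $t$ tend to $0$ along a spiral.

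\emph{Choice of exponents.} Since $\det\Delta_k=1$, there is a traceless diagonal matrix $\Lambda^{(k)}=\mathrm{diag}(\mu_{k1},\dots,\mu_{kN})$ such that $(\lb-x_k)^{\Lambda^{(k)}}$ has monodromy $\Delta_k$ along the loop around $\lb_{2k-1},\lb_{2k}$. By hypothesis $\mu_{ki}-\mu_{kj}\notin\Z$ for $i\neq j$. So we can choose $\kappa\in\mathbb R$ such that the real linear function
\[
\ell(z)=\mathrm{Re}\big((1+i\kappa)z\big)
\]
takes no integer value on these differences. Note that $\ell(1)=1$.

Add integers with sum zero to $\mu_{k1},\dots,\mu_{kN}$ so as to minimise $\sum_j\ell(\mu_{kj})^2$. If $\ell(\mu_{ki}-\mu_{kj})>1$, then replacing $\mu_{ki},\mu_{kj}$ by $\mu_{ki}-1,\mu_{kj}+1$ decreases this sum. Hence $|\ell(\mu_{ki}-\mu_{kj})|<1$ for all $i,j$.

Put $t=e^{-(1+i\kappa)\varrho}$ with $\varrho\geq0$, and define powers of $t$ by this logarithm. This is a path in $\Uc$, and
\begin{equation}\label{small}
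|t^{1+\mu_{ki}-\mu_{kj}}|=e^{-\varrho\,(1+\ell(\mu_{ki}-\mu_{kj}))}\to0\qquad\text{as }\varrho\to\infty .
\end{equation}

\emph{Model problems.} The outer problem has the matrices $\Delta_1,\dots,\Delta_m$, $M_{2m+1}$, $M_{2m+2}$ at the points $x_1,\dots,x_{m+1},\infty$. The $k$-th inner problem has the matrices $M_{2k-1},M_{2k},\Delta_k^{-1}$ at the points $\zeta=0,1,\infty$. In each case the covering has exactly two branch points, so $g=0$ and $h=0$ for any $\nu_p$.

Theorem \ref{main} therefore gives solutions $\Psi$ and $\Psi_k$ with exponents $\sigma_N$ at the branch points, such that
\[
\Psi(\lb)=H_k(\lb)(\lb-x_k)^{\Lambda^{(k)}},\qquad
\Psi_k(\zeta)=\big(1_N+O(1/\zeta)\big)\zeta^{\Lambda^{(k)}}\quad(\zeta\to\infty).
\]
Here $H_k$ is holomorphic and invertible for $|\lb-x_k|<3$, and $\Psi_k$ has been normalised by a constant left factor.

\emph{Gluing.} Define $Z(\lb)=\Psi(\lb)$ outside the discs $|\lb-x_k|\leq2$, and
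\[
Z(\lb)=H_k(\lb)\,t^{\Lambda^{(k)}}\,\Psi_k\Big(\frac{\lb-x_k}{t}\Big)
\]
inside the $k$-th disc. The branches are fixed at $t=1$ and continued along the spiral. For every $\varrho$, both expressions have the prescribed monodromy along the transported loops. They have the form (\ref{local}), with exponents $\sigma_N$, at the singular points in their domains.

Near the circle $|\lb-x_k|=2$ the quotient of the two expressions is single-valued and equals
\[
Z_{\rm in}Z_{\rm out}^{-1}=H_k\,t^{\Lambda^{(k)}}\big(1_N+O(t)\big)t^{-\Lambda^{(k)}}H_k^{-1}.
\]
By (\ref{small}) it tends to $1_N$ uniformly in a neighbourhood of the circle.

A holomorphic jump matrix close enough to the identity admits a canonical factorisation. So for large $\varrho$ there is a matrix $G$, holomorphic and invertible on each component of the complement of the circles in $\CP$, such that $GZ$ has no jumps. After multiplication on the left by a constant matrix, $GZ$ is a Fuchsian solution with exponents $\sigma_N$ at all points. By Lemma \ref{necessary}, condition (\ref{hyp}) holds at this point of $\Uc$. \hfill$\square$

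\end{document}
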